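# Universal extension operators exist exactly on two-sided corkscrew sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the open sets $\Omega\subset\mathbb R^n$ that admit one linear extension operator for all Besov and Triebel–Lizorkin spaces. They are exactly the sets satisfying the interior and exterior corkscrew conditions. They are also exactly the sets on which the spaces $H^s(\Omega)$, $s\in\mathbb R$, form an interpolation scale. On Lipschitz domains and quasidiscs, our operator is also bounded on all the endpoint spaces $W^{k,1}$ and $W^{k,\infty}$, $k\in\mathbb Z$. For nonnegative orders alone, we show that a degree-independent operator exists if and only if $\Omega$ satisfies the measure density condition.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$ is open and $\emptyset\ne\Omega\ne\mathbb R^n$. It need not be bounded or connected. We write
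$$G=\mathbb R^n\setminus\overline\Omega,\qquad d(x)=\operatorname{dist}(x,\partial\Omega),\qquad d_X(x)=\operatorname{dist}(x,X),\qquad Rf=f|_\Omega .$$

For a space $Z\subset\mathcal S'(\mathbb R^n)$, let $Z(\Omega)=RZ$ with the quotient quasi-norm. A linear map $E$ is an *extension operator for $Z$* if it maps $Z(\Omega)$ boundedly into $Z$ and $RE=I$. A linear map on $\mathcal S'(\Omega)$ is a *universal extension operator* if it is an extension operator for all $B^s_{pq}$ and $F^s_{pq}$, with $s\in\mathbb R$ and $0<p,q\le\infty$.

For $k\ge0$, the space $W^{-k,p}$ consists of sums of derivatives of order at most $k$ of $L^p$ functions. The space $C^k$ consists of functions whose derivatives of order at most $k$ are bounded and uniformly continuous.

### Previous results

**Nonnegative orders.** Seeley [Se] constructed one operator for all $C^k$ on a half-space. Stein [St] constructed one for all $W^{k,p}$, $k\ge0$, on Lipschitz domains. Jones [Jo] treated $(\varepsilon,\delta)$-domains with an operator depending on $k$, and Rogers [Ro] removed that dependence.

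Under the weaker measure density condition, the known Sobolev extension operators depend on a bound for the order [Ry2, Sh, HKT]. See [FKM] for simultaneous $W^{1,p}$ and $L^q$ bounds. For the $C^k$ norms of Whitney jets on compact sets, degree-independent extension was characterized by Frerick, Jordá and Wengenroth [FJW].

**All real orders.** Rychkov [Ry1] constructed a universal operator on Lipschitz domains. Lu and Yao [LY] constructed one on half-spaces and smooth domains that is also bounded on $W^{k,1}$, $W^{k,\infty}$ and $C^k$. They note that these endpoint bounds are not known for Rychkov's operator.

On thick domains, Triebel [Tr, Chapter 4] constructed operators for bounded ranges of $s$. Caetano, Chandler-Wilde and Hewett [CCH] proved that $\{H^s(\Omega)\}_{s\in\mathbb R}$ is an interpolation scale when $\Omega$ is thick, $\overline\Omega\neq\mathbb R^n$, and $\partial\Omega$ has Assouad dimension less than $n$. They use different operators on overlapping ranges of $s$, remarking that a common operator "may not be possible over the whole of $\mathbb R$". Interpolation can fail on general open sets [CHM].

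### New results

We say that $\Omega$ satisfies the **two-sided corkscrew condition** if there is $c_0\in(0,1)$ with the following property. For every $x\in\partial\Omega$ and $0<r\le1$, each of $B(x,r)\cap\Omega$ and $B(x,r)\cap G$ contains a ball of radius $c_0r$.

**Theorem 1.** *The following are equivalent.*

- (a) *$\Omega$ satisfies the two-sided corkscrew condition.*
- (b) *$\Omega$ has a universal extension operator.*
- (c) *For some $s>n/2$, one linear map is an extension operator for both $H^s$ and $H^{-s}$.*
- (d) *For all $s_0,s_1\in\mathbb R$ and $0<\theta<1$, we have $[H^{s_0}(\Omega),H^{s_1}(\Omega)]_\theta=H^{(1-\theta)s_0+\theta s_1}(\Omega)$ with equivalent norms.*

Universal operators therefore exist on all NTA domains, including the Koch snowflake. They exist on all images of bounded Lipschitz domains under bi-Lipschitz maps of $\mathbb R^n$. They also exist on the domains of [CCH] described above: the dimension hypothesis gives a corkscrew ball on one side, and thickness gives one on the other.

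They do not exist on slit discs or on domains with an inward or outward cusp. The threshold in (c) is sharp, since for $\Omega=\mathbb R^n\setminus\{0\}$ the map $R$ is injective on $H^{-n/2}$.

The implication (a)⇒(d) is essentially contained in [CCH]. To my knowledge, (a)⇒(b) and the necessity of (a) for each of (b), (c) and (d) are new.

For the endpoint spaces we use a path condition on $X\in\{\Omega,G\}$.

> **(J)** There are $\varepsilon,\delta\in(0,1]$ such that any $y,z\in X$ with $|y-z|<\delta$ are joined by a path in $X$ of length at most $|y-z|/\varepsilon$ on which $d\ge\varepsilon\min(d(y),d(z))$.

Jones's $(\varepsilon,\delta)$ condition implies (J) with $\varepsilon/4$ in place of $\varepsilon$.

**Theorem 2.** *Assume (a). The universal operator can be chosen to be an extension operator also for all of the following spaces, where $k\ge0$ is any integer:*

1. *$B^{s,\tau}_{pq}$ and $F^{s,\tau}_{pq}$, for $s\in\mathbb R$, $0<p,q\le\infty$ and $0\le\tau\le1/p$ (with $p<\infty$ for $F$);*
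2. *$W^{k,\infty}$, $C^k$ and $W^{-k,1}$, in particular $L^\infty$ and $L^1$;*
3. *$W^{k,1}$ if $\Omega$ satisfies (J), and $W^{-k,\infty}$ if $G$ satisfies (J).*

Besov–Morrey spaces follow by real interpolation, as in [LY, §4]. Both sides of a bounded Lipschitz domain or a quasidisc satisfy (J). On these domains we thus obtain all the bounds that [LY] proves on smooth domains, except those for $W^{k,p}$ with $p<1$, which are not spaces of distributions.

We say that $\Omega$ satisfies the **measure density condition** if $|\Omega\cap B(z,r)|\ge c_0r^n$ for all $z\in\overline\Omega$ and $0<r\le1$. Put
$$\sigma=\frac n{\min(1,p)}-n\ \text{ for $B$-spaces},\qquad \sigma=\frac n{\min(1,p,q)}-n\ \text{ for $F$-spaces}.$$

**Theorem 3.** *The following are equivalent.*

- (a) *$\Omega$ satisfies the measure density condition.*
- (b) *One linear map is an extension operator for $L^1$, for all $W^{k,p}$ with $k\ge0$ and $1<p\le\infty$, and for all $B^s_{pq}$ and $F^s_{pq}$ with $s>\sigma$ (with $p<\infty$ for $F$).*
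- (c) *For some $s>n/2$, one linear map is an extension operator for both $L^2$ and $H^s$.*

Call a connected $\Omega$ a *$(k,p)$-extension domain* if every function on $\Omega$ whose derivatives of order at most $k$ lie in $L^p(\Omega)$ extends to an element of $W^{k,p}(\mathbb R^n)$. The intrinsic and quotient norms are then equivalent, by the open mapping theorem. If this holds for one pair with $k\geq1$ and $1\le p<\infty$, then $\Omega$ satisfies the measure density condition [HKT]. Theorem 3 therefore gives a Stein–Rogers theorem with no geometric hypothesis.

**Corollary 4.** *Let $\Omega$ be a $(k_0,p_0)$-extension domain for some $k_0\ge1$ and $1\le p_0<\infty$. Then a single linear operator extends the intrinsic Sobolev spaces boundedly for every pair $(k,p)$, $1<p\le\infty$, for which $\Omega$ is a $(k,p)$-extension domain.*

### Method

Rychkov uses convolution kernels supported in a cone, which requires a graph structure. We instead build two approximate identities, $U_j$ and $V_j$. Near the boundary, $U_j$ uses only values in $\Omega$, while $V_j$ produces only functions supported in $G$. Telescoping the product $(I-V_j)(I-U_j)$ gives terms with cancellation in both variables. We split each term by inserting a cutoff between its two factors, as Rychkov does with $\mathbf 1_\Omega$.

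## 2. Families of kernels

Let $\mathcal P_m$ be the space of polynomials of degree at most $m$, and put
$$w_j^N(x,y)=2^{jn}(1+2^j|x-y|)^{-N}.$$
We identify kernels with integral operators and functions with multiplication operators. Pairings are bilinear, and $K^T(x,y)=K(y,x)$.

A family $(K_j)_{j\ge0}$ of smooth kernels is **regular** if
$$|\partial_x^\alpha\partial_y^\beta K_j(x,y)|\le C_{\alpha\beta N}\,2^{j(|\alpha|+|\beta|)}w_j^N(x,y)\qquad\text{for all }\alpha,\beta,N.$$
It is **left regular** if the kernels are measurable, smooth in $x$, and satisfy this estimate for $\beta=0$.

Regular families are stable under sums, compositions, transposition and shifts of the index. They are also stable under multiplication on either side by functions $a_j$ with $|\partial^\alpha a_j|\le C_\alpha2^{j|\alpha|}$.

A family **kills polynomials** if, for each $m$, we have $K_j\pi=0$ for all $\pi\in\mathcal P_m$ and all sufficiently large $j$. It **reproduces polynomials** if the same holds with $K_j\pi=\pi$.

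**Lemma 2.1.** *Let $(K_j)$ be regular. If it kills polynomials, then $\sum_jK_j\phi$ converges in $\mathcal S$ for every $\phi\in\mathcal S$, and defines a continuous operator on $\mathcal S$. If it reproduces polynomials, then $K_j\phi\to\phi$ in $\mathcal S$.*

*Proof.* Fix $x$, $\alpha$, $M$ and $L>|\alpha|$. Let $\pi$ be the Taylor polynomial of $\phi$ at $x$ of degree $L-1$. For a Schwartz seminorm $\|\phi\|_{L,M}$,
$$|\phi(y)-\pi(y)|\le\|\phi\|_{L,M}\,|x-y|^L(1+|x-y|)^M(1+|x|)^{-M}.$$
Hence
$$|\partial^\alpha K_j(\phi-\pi)(x)|\le C2^{-j(L-|\alpha|)}(1+|x|)^{-M}\|\phi\|_{L,M}.$$
For large $j$, the left side equals $|\partial^\alpha K_j\phi(x)|$ in the first case and $|\partial^\alpha(K_j\phi-\phi)(x)|$ in the second. ∎

### A boundedness criterion

We use the $\varphi$-transform theorem and the boundedness of almost diagonal matrices. These are due to Frazier and Jawerth [FJ]. For the versions needed here see [YSY, Theorems 2.1 and 3.1].

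Fix the Littlewood–Paley convolution operators $\Phi_k,\Psi_k$, $k\geq 0$, of the $\varphi$-transform. They form regular families, they and their transposes kill polynomials, and
$$f=\sum_{k\ge0}\Psi_k\Phi_kf=\sum_{k\ge0}\ \sum_{y\in2^{-k}\mathbb Z^n}2^{-kn}\,\Phi_kf(y)\,\Psi_k(\cdot,y)\qquad\text{in }\mathcal S'.\tag{2.1}$$

Let $Z$ be a space listed in Theorem 2(1). These include $B^s_{pq}$ and $F^s_{pq}$, by taking $\tau=0$ or using $F^s_{\infty q}=F^{s,1/p}_{pq}$. In kernel notation, the cited theorems give the following.

**Criterion.** *Let $A:Z\to\mathcal S'$ be linear, and suppose that each $\Phi_iA$ can be applied termwise to (2.1) for $f\in Z$. Suppose that for some $\eta>0$ and all $N$,*
$$|(\Phi_iA\Psi_k)(x,y)|\le C_N\,2^{(k-i)s-\sigma(k-i)_+-\eta|i-k|}\,w^N_{\min(i,k)}(x,y).\tag{2.2}$$
*Then $A$ is bounded on $Z$.*

Indeed, the matrix of $A$ has entries $2^{-(i+k)n/2}(\Phi_iA\Psi_k)(x,y)$, with $x\in2^{-i}\mathbb Z^n$ and $y\in2^{-k}\mathbb Z^n$, and (2.2) makes it almost diagonal.

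**Lemma 2.2.** *Let $(K_j)$ be left regular and kill polynomials. Then for all $L,N$,*
$$\sum_j|\Phi_iK_j\Psi_k|\le C(1+|i-k|)\,2^{-L(i-k)_+}\,w^N_{\min(i,k)}.\tag{2.3}$$
*If moreover $(K_j)$ is regular and $(K_j^T)$ kills polynomials, then*
$$\sum_j|\Phi_iK_j\Psi_k|\le C\,2^{-L|i-k|}\,w^N_{\min(i,k)}.\tag{2.4}$$

*Proof.* Any two left regular families satisfy $|K'_iK''_j|\le Cw^N_{\min(i,j)}$. If $(K'_i)$ kills polynomials, this bound improves by the factor $2^{-L(i-j)_+}$ for every $L$.

To see this, let $i\ge j$ with $i$ large, and subtract from $u\mapsto K''_j(u,y)$ its Taylor polynomial of degree $L-1$ at $x$. The remainder is at most
$$C(2^j|x-u|)^L(1+2^j|x-u|)^Nw_j^N(x,y).$$
Integrating against $|K'_i(x,u)|$ gives the gain. For the finitely many remaining $i$, the gain is absorbed in the constant.

Apply this to $\Phi_iK_j$ and to $K_j\Psi_k$. In the second case, apply it also to their transposes. We get
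$$|\Phi_iK_j\Psi_k|\le C2^{-L\mu}w^N_{\min(i,j,k)}\le C2^{-(L-N)\mu}w^N_{\min(i,k)}.$$
Here $\mu=\max\{(i-j)_+,(j-k)_+\}$ in the first case and $\mu=\max\{|i-j|,|j-k|\}$ in the second. Since $L$ is arbitrary, summing over $j$ gives both claims. ∎

## 3. Reproducing polynomials from a rough set

Kernels that reproduce polynomials of all degrees underlie [St, Ro, FJW]. We obtain them by the device in the proof of Borel's lemma: the moments of each order are corrected at a much larger scale than those of lower order.

**Lemma 3.1.** *Let $X\subset\mathbb R^n$ be nonempty and $c>0$. Suppose that for each $z\in\overline X$ and $0<r\le1$ we are given a measurable set $\Sigma(z,r)\subset B(z,r)$ with $|\Sigma(z,r)|\ge cr^n$. Then there are integers $0\le m_j\to\infty$ and a left regular family $(T_j)$ such that:*

1. *$T_j\pi(x)=\pi(x)$ whenever $\pi\in\mathcal P_{m_j}$ and $d_X(x)\le2^{1-j}$;*
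2. *$T_j(x,y)=0$ unless $y\in\Sigma(z,r)$ for some $z$ and some $r\ge2^{-j}$.*

*If all the sets $\Sigma(z,r)$ are balls, the family can be taken regular.*

*Proof.* **Step 1: dual functions.** Let $\Sigma\subset B(0,1)$ with $|\Sigma|\ge c$. In the general case put $b=\mathbf 1_\Sigma$. In the ball case, let $b\geq0$ be a fixed smooth bump, translated and dilated to have support in $\Sigma$ and to equal $1$ on the concentric ball of half the radius.

By compactness of the unit sphere of $\mathcal P_m$, the measure of $\{v\in B(0,1):|\pi(v)|\le t\}$ tends to $0$ as $t\to0$, uniformly for $\pi$ in that sphere. Hence the Gram matrix $\big(\int b(v)v^{\alpha+\beta}dv\big)_{|\alpha|,|\beta|\le m}$ has an inverse bounded in terms of $n,c,m$.

For $|\alpha|=m$ we can therefore find $g^\Sigma_\alpha\in b\,\mathcal P_m$ with
$$\int g_\alpha^\Sigma(v)\,v^\beta\,dv=\delta_{\alpha\beta}\quad(|\beta|\le m),\qquad|\partial^\gamma g^\Sigma_\alpha|\le C(n,c,m,\gamma).$$
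Here and below, only $\gamma=0$ is considered in the general case.

**Step 2: correcting the moments.** We will choose numbers $\lambda_0=1$ and $\lambda_m\ge2\lambda_{m-1}$, depending only on $n,c,m$.

Fix $j$ and $z\in\overline X$. For each $m$ with $r:=2^{-j}\lambda_m\le1$, put $\Sigma_m=(\Sigma(z,r)-z)/r$ and
$$g_\alpha(v)=\lambda_m^{-n-m}g_\alpha^{\Sigma_m}(v/\lambda_m),\qquad|\alpha|=m.$$
Then $\int g_\alpha v^\beta\,dv=\delta_{\alpha\beta}$ for $|\beta|\le m$. Set $k_{-1}=0$ and
$$k_m(u,v)=k_{m-1}(u,v)+\sum_{|\alpha|=m}\Big(u^\alpha-\int k_{m-1}(u,t)\,t^\alpha\,dt\Big)g_\alpha(v).$$
By induction, $\int k_m(u,v)\pi(v)\,dv=\pi(u)$ for all $\pi\in\mathcal P_m$.

The expression in parentheses is a polynomial in $u$ of degree at most $m$. Its coefficients are bounded in terms of $n,c,m,\lambda_0,\dots,\lambda_{m-1}$. So for $|u|\le2+2\sqrt n$,
$$(1+|v|)^N\,|\partial_u^\beta\partial_v^\gamma(k_m-k_{m-1})(u,v)|\le C\lambda_m^{N-n-m},$$
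where $C$ does not depend on $\lambda_m$, $j$ or $z$.

For $m\geq1$, choose $\lambda_m$ so large that the right side is at most $2^{-m}$ whenever $N,|\beta|,|\gamma|\le m$. Summing the increments gives
$$|\partial_u^\beta\partial_v^\gamma k_m(u,v)|\le C_{\beta\gamma N}(1+|v|)^{-N}\qquad(|u|\le2+2\sqrt n),\tag{3.1}$$
uniformly in $m,j,z$. Let $m_j=\max\{m:\lambda_m\le2^j\}$, and write $k^{j,z}=k_{m_j}$.

**Step 3: patching.** Take $\vartheta\in C_c^\infty((-1,1)^n)$ with $\sum_{\nu\in\mathbb Z^n}\vartheta(\cdot-\nu)=1$. Consider those $\nu$ for which the support of $\vartheta(2^j\cdot-\nu)$ meets $\{d_X\le2^{1-j}\}$. For each, choose $z_\nu\in\overline X$ within distance $2^{1-j}$ of that support. Summing over these $\nu$, put
$$T_j(x,y)=\sum_\nu\vartheta(2^jx-\nu)\,2^{jn}\,k^{j,z_\nu}\big(2^j(x-z_\nu),\,2^j(y-z_\nu)\big).$$
Properties 1 and 2 hold by construction, and (3.1) gives the kernel estimates. ∎

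For $X\in\{\Omega,G\}$ and $j\ge-1$, we fix smooth cutoffs $\chi_j^X$, obtained by mollification, such that
$$\chi^X_j=1\ \text{ where }d_X\le2^{-j-1},\qquad\chi_j^X=0\ \text{ where }d_X\ge2^{-j},\qquad|\partial^\alpha\chi_j^X|\le C_\alpha2^{j|\alpha|}.$$
We abbreviate $\chi_j=\chi_j^\Omega$ and $\omega_j=\chi_j^G$.

## 4. Construction of the universal operator

Assume the two-sided corkscrew condition. Then $\partial G=\partial\Omega$, and $|\partial\Omega|=0$ by the Lebesgue density theorem. Put $c_1=c_0/4$, and define the closed sets
$$\Omega_j=\{x\in\Omega:d(x)\ge c_12^{-j}\},\qquad G_j=\{x\in G:d(x)\ge c_12^{-j}\}.$$

**Proposition 4.1.** *There are regular families $(P_j)$ and $(Q_j)$ such that:*

1. *$(P_j)$, $(Q_j)$, $(P_j^T)$ and $(Q_j^T)$ all kill polynomials;*
2. *$P_j(x,y)=0$ unless $y\in\Omega_j$, and $Q_j(x,y)=0$ unless $x\in G_j$;*
3. *$\sum_j(P_j+Q_j)=I$ on $\mathcal S$ and, weakly, on $\mathcal S'$.*

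*Proof.* Let $X\in\{\Omega,G\}$, $z\in\overline X$ and $0<r\le1$. The ball $B(z,r/2)$ either lies in $X$ or meets $\partial\Omega$. In both cases $B(z,r)\cap X$ contains a ball of radius $c_0r/2$. Let $\Sigma(z,r)$ be the concentric ball of half that radius.

Lemma 3.1 gives a regular family $(T_j^X)$ with $T_j^X(x,y)=0$ unless $y\in X_j$. Define $U_{-1}=V_{-1}=0$ and, for $j\ge0$,
$$U_j=\chi_{j-1}T_j^\Omega+(1-\chi_{j-1})T_j^G,\qquad V_j^T=\omega_{j-1}T_j^G+(1-\omega_{j-1})T_j^\Omega.$$
Each $T_j^X$ is used only where $d_X\le2^{1-j}$. So the regular families $(U_j)$ and $(V_j^T)$ reproduce polynomials on all of $\mathbb R^n$. Moreover, for $l\in\{j-1,j\}$,
$$\begin{aligned}&\text{if }d_\Omega(x)\le2^{-j},\text{ then }U_l(x,y)=0\text{ unless }y\in\Omega_j;\\&\text{if }d_G(y)\le2^{-j},\text{ then }V_l(x,y)=0\text{ unless }x\in G_j.\end{aligned}\tag{4.1}$$

Now set
$$\begin{aligned}P_j&=(I-V_j)\,\chi_j\,(U_j-U_{j-1})+(V_j-V_{j-1})\,(1-\omega_j)\,(I-U_{j-1}),\\Q_j&=(I-V_j)\,(1-\chi_j)\,(U_j-U_{j-1})+(V_j-V_{j-1})\,\omega_j\,(I-U_{j-1}).\end{aligned}$$
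After expansion, every term contains a factor $U$ or $V$. Hence both families are regular.

*Property 1.* The right factors $U_j-U_{j-1}$ and $I-U_{j-1}$ kill polynomials. So do the transposes of the left factors $I-V_j$ and $V_j-V_{j-1}$.

*Property 2.* The function $1-\omega_j$ vanishes outside $\Omega_j$. Together with (4.1), this shows that $\chi_j(U_j-U_{j-1})f$ and $(1-\omega_j)(I-U_{j-1})f$ depend only on $f|_{\Omega_j}$.

Likewise $1-\chi_j$ vanishes outside $G_j$. Together with (4.1), this shows that $(I-V_j)(1-\chi_j)f$ and $(V_j-V_{j-1})\omega_jf$ vanish outside $G_j$.

*Property 3.* We have
$$P_j+Q_j=(I-V_{j-1})(I-U_{j-1})-(I-V_j)(I-U_j).$$
Therefore
$$S_J:=\sum_{j=0}^J(P_j+Q_j)=I-(I-V_J)(I-U_J)=U_J+V_J-V_JU_J.$$
The last expression shows that $(S_J)$ is regular. The preceding one shows that both $(S_J)$ and $(S_J^T)$ reproduce polynomials. Apply Lemma 2.1 to both. ∎

**Proof of Theorem 1, (a)⇒(b), and of Theorem 2(1).** By Lemma 2.1, both $\sum P_j$ and $\sum P_j^T$ are continuous on $\mathcal S$. Thus
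$$P=\sum_{j\ge0}P_j$$
is a weakly continuous operator on $\mathcal S'$ that preserves $\mathcal S$.

Suppose $Rf=0$. Then $P_jf(x)=\langle f,P_j(x,\cdot)\rangle=0$, because $P_j(x,\cdot)$ is a Schwartz function supported in the closed set $\Omega_j\subset\Omega$. Hence $Pf=0$.

For any $f\in\mathcal S'$, the distribution $f-Pf=\sum Q_jf$ vanishes on $\Omega$. Consequently
$$E(Rf):=Pf$$
is a well-defined linear map on $\mathcal S'(\Omega)$ with $RE=I$.

By (2.4), $P$ satisfies (2.2) for every $s$ and $\sigma$. So $P$ is bounded on every space $Z$ in Theorem 2(1). Taking the infimum over all extensions of $u\in Z(\Omega)$ gives $\|Eu\|_Z\le C\|u\|_{Z(\Omega)}$. The constant depends only on $n$, $c_0$ and $Z$. ∎

**Proof of (b)⇒(d).** Interpolate the maps $R$ and $E$, using $RE=I$ and the identity $[H^{s_0},H^{s_1}]_\theta=H^{(1-\theta)s_0+\theta s_1}$ on $\mathbb R^n$. ∎

## 5. Extension forces corkscrews: (c)⇒(a)

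Let $E$ be as in (c), and put $P=ER$. This operator is bounded on $H^s$ and $H^{-s}$, and hence on $H^t$ for $|t|\le s$. We may therefore assume $s=n/2+\gamma$ with $0<\gamma<1$. Then $H^s$ embeds in the Hölder space $C^{0,\gamma}$, and Dirac masses belong to $H^{-s}$. The transpose $P^T$ is also bounded on $H^{\pm s}$.

**Lemma 5.1.** *Let $A$ be bounded on $H^s$ and $H^{-s}$, with $A\delta_{x_0}=\delta_{x_0}$. For every $0<r\le1$, some $g\in A(H^s)$ has no zeros on a ball of radius $c_0r$ contained in $B(x_0,r)$. The constant $c_0>0$ depends only on $n$, $s$ and the two norms of $A$.*

*Proof.* Fix $0\le\zeta\in C_c^\infty(B(0,\frac12))$ with $\zeta(0)=1$. Put $\zeta_\rho=\zeta((\cdot-x_0)/\rho)$ and $\phi_\rho=\zeta_\rho/\int\zeta_\rho$. For $0<\rho\le1$,
$$\|\zeta_\rho\|_{H^s}\le C\rho^{-\gamma},\qquad\|\phi_\rho\|_{H^s}\le C\rho^{-n-\gamma},\qquad\|\phi_\rho-\delta_{x_0}\|_{H^{-s}}\le C\rho^\gamma.$$
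The first two bounds follow by scaling, and the third from the Hölder embedding.

Let $g=A\phi_{\eta r}$. Then
$$|\langle g,\zeta_r\rangle-1|=|\langle A(\phi_{\eta r}-\delta_{x_0}),\zeta_r\rangle|\le C\eta^\gamma.$$
Fix $\eta\in(0,1)$ so that the right side is at most $1/2$. Then $|g(x_1)|\ge cr^{-n}$ at some point $x_1\in B(x_0,r/2)$. On the other hand,
$$|g(x)-g(x_1)|\le C(\eta r)^{-n-\gamma}|x-x_1|^\gamma.$$
So $g\neq0$ on $B(x_1,c_0r)$ for a suitable $c_0\le1/2$. ∎

Let $x_0\in\partial\Omega$. We use two facts:

- For $y\notin\Omega$, we have $P\delta_y=0$, because $R\delta_y=0$.
- For $u\in H^s$, we have $Pu=u$ on $\overline\Omega$, by continuity.

The operator $A=I-P$ fixes $\delta_{x_0}$ by the first fact. Every function in $A(H^s)$ vanishes on $\overline\Omega$ by the second. So the ball given by Lemma 5.1 lies in $G$.

The operator $A=P^T$ fixes $\delta_{x_0}$ by the second fact. By the first, $P^Tu(y)=\langle u,P\delta_y\rangle=0$ for all $u\in H^s$ and $y\notin\Omega$. So this time the ball lies in $\Omega$. This proves (a). ∎

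## 6. Interpolation forces extension: (d)⇒(c)

We use Allan's theorem [Al]. It states that a holomorphic function from a plane domain into a unital Banach algebra, all of whose values are right invertible, has a holomorphic right inverse. In particular, a holomorphic family of surjections between two separable infinite-dimensional Hilbert spaces has a holomorphic family of right inverses.

Fix $m>n/2$, and put $\mathcal X=H^{-m}(\mathbb R^n)$ and $\mathcal Y=H^{-m}(\Omega)$. The Hilbert space $H^m(\Omega)$ is densely embedded in $\mathcal Y$. By [LM, Chapter 1], there is a self-adjoint operator $\Lambda\ge1$ on $\mathcal Y$, with domain $H^m(\Omega)$, such that $[\mathcal Y,H^m(\Omega)]_\theta$ is the domain of $\Lambda^\theta$.

Let $\Pi_j$, $j\ge0$, be the spectral projection of $\Lambda$ for the interval $[2^{2mj},2^{2m(j+1)})$. By (d), for $|s|\le m$ the space $H^s(\Omega)$ is described by the equivalent norm
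$$\Big(\sum_j2^{2j(s+m)}\|\Pi_ju\|_{\mathcal Y}^2\Big)^{1/2}.$$
The same holds for $H^s(\mathbb R^n)$, with projections $\Pi'_j$ on $\mathcal X$. We use these norms for the rest of the proof. Interpolation of weighted $\ell^2$ spaces shows that $R:H^s(\mathbb R^n)\to H^s(\Omega)$ is bounded uniformly for $|s|\le m$.

On the annulus $1<|z|<2^{2m}$, define
$$M(z)=\sum_jz^j\Pi_j,\qquad M'(z)=\sum_jz^j\Pi'_j.$$
When $|z|=2^{s+m}$, these are isometries of $H^s(\Omega)$ onto $\mathcal Y$ and of $H^s(\mathbb R^n)$ onto $\mathcal X$, respectively. Hence
$$\mathcal R(z)=M(z)\,R\,M'(z)^{-1}:\mathcal X\to\mathcal Y$$
is a uniformly bounded family of surjections. It is holomorphic, because it is bounded and each block $\Pi_j\mathcal R(z)\Pi'_k=z^{j-k}\Pi_jR\Pi'_k$ is holomorphic.

Let $\mathcal L(z)$ be a holomorphic right inverse of $\mathcal R(z)$. For $|s|<m$ and $u\in H^s(\Omega)$, put
$$E_su=\frac1{2\pi i}\oint_{|z|=2^{s+m}}M'(z)^{-1}\mathcal L(z)M(z)u\,\frac{dz}z.$$
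On this circle, $M'(z)^{-1}\mathcal L(z)M(z)u$ is a continuous $H^s(\mathbb R^n)$-valued function of norm at most $C_s\|u\|_{H^s(\Omega)}$. Its restriction to $\Omega$ is $u$. Thus $E_s$ is an extension operator for $H^s$.

If $u\in\Pi_j\mathcal Y$, the integrand is holomorphic on the whole annulus with values in $\mathcal X$. By Cauchy's theorem, $E_su$ is then independent of $s$. Such $u$ span a dense subspace of each $H^s(\Omega)$. Therefore $E_{-s}$ restricts to $E_s$ for $0<s<m$.

Taking $n/2<s<m$ gives (c), and completes the proof of Theorem 1. ∎

## 7. Endpoint spaces: Theorem 2(2) and (3)

Let $P$ be the operator of Section 4. It suffices to prove that $P$ is bounded on the stated spaces on $\mathbb R^n$.

Proposition 4.1 is invariant under the replacement
$$(\Omega,G,P_j,Q_j)\longmapsto(G,\Omega,Q_j^T,P_j^T).$$
So every estimate derived from it for $P$ also holds for $I-P^T$, with $\Omega$ and $G$ exchanged.

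For $x\in G$, we have $\int_\Omega w_j^{n+1}(x,y)\,dy\le C(1+2^jd(x))^{-1}$. Hence for every $c>0$,
$$\sup_{x\in G}\ \sum_{j:\,2^jd(x)\ge c}\ \int_\Omega w_j^{n+1}(x,y)\,dy<\infty.\tag{7.1}$$
The same holds with $\Omega$ and $G$ exchanged.

### The spaces $W^{k,\infty}$, $C^k$ and $W^{-k,1}$

Let $f$ have compact support and $\|f\|_{W^{k,\infty}}\le1$. We know that $Pf\in H^k$, that $Pf=f$ on $\Omega$, and that $|\partial\Omega|=0$. It is therefore enough to bound $\partial^\alpha Pf(x)$ for $x\in G$ and $|\alpha|\le k$.

Let $\pi$ be the Taylor polynomial of $f$ at $x$ of degree $k-1$, with $\pi=0$ if $k=0$. Then $|f(y)-\pi(y)|\le C|x-y|^k$. Since $P(f-\pi)=P(\mathbf 1_\Omega(f-\pi))$, we have
$$Pf=\sum_jP_j\pi-\sum_jQ_j\big(\mathbf 1_\Omega(f-\pi)\big)\qquad\text{on }G.\tag{7.2}$$

In the first sum, only indices $j$ below a fixed bound contribute. So its derivatives of order at most $k$ at $x$ are bounded by a constant.

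The second sum converges locally uniformly on $G$ with all derivatives. The $\alpha$-th derivative of its $j$-th term at $x$ vanishes unless $x\in G_j$, and is at most $C\int_\Omega w_j^{n+1}(x,y)\,dy$. Now (7.1) gives $\|Pf\|_{W^{k,\infty}}\le C$.

A general $f\in W^{k,\infty}$ is the limit in $\mathcal S'$ of compactly supported functions with comparable norms. So $P$ is bounded on $W^{k,\infty}$. It also preserves $C^k$, which is the closure of $\bigcap_lW^{l,\infty}$ in $W^{k,\infty}$.

By symmetry, $P^T$ is bounded on $W^{k,\infty}=(W^{-k,1})^*$. Since $\mathcal S$ is dense in $W^{-k,1}$ and is preserved by $P$, it follows that $P$ is bounded on $W^{-k,1}$.

### The spaces $W^{k,1}$ and $W^{-k,\infty}$

Assume that $\Omega$ satisfies (J), and let $k\ge1$. We use a chain argument in the manner of [Jo]. For $f\in\mathcal S$, put
$$g=\sum_{|\beta|\le k}|\partial^\beta f|,\qquad h=2^{-j},\qquad\rho=\tfrac12\varepsilon c_1h,\qquad\Omega_j'=\{z\in\Omega:d(z)\ge\rho\}.$$
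We claim that if $j$ is so large that $P_j$ annihilates $\mathcal P_{k-1}$, then
$$|\partial^\alpha P_jf(x)|\le C\int_{\Omega_j'}w_j^{n+1}(x,z)\,g(z)\,dz\qquad(|\alpha|\le k).\tag{7.3}$$

We may assume $\Omega_j\ne\emptyset$. For $y\in\Omega$ with $d(y)\ge2\rho$, the ball $D_y=B(y,\rho)$ lies in $\Omega'_j$. Poincaré's inequality gives $\pi_y\in\mathcal P_{k-1}$ with
$$\int_{D_y}|f-\pi_y|\le Ch^k\int_{D_y}g,\qquad\text{and hence}\qquad\int_{D_y}|\pi_y|\le C\int_{D_y}g.$$

Let $y_0$ be a point of $\Omega_j$ nearest to $x$. For $y\in\Omega_j$, put $t=t_y=1+|x-y|/h$, so that $|y-y_0|\le2th$. We first show that
$$\int_{D_y}|f-\pi_{y_0}|\le Ch^kt^{2k}\int_{\Omega_j'\cap B(x,Cth)}g.\tag{7.4}$$
We use the following elementary fact. On two balls of radius comparable to $h$ and at distance $O(th)$, the $L^1$ norms of a polynomial in $\mathcal P_{k-1}$ differ by a factor of at most $Ct^{k-1}$.

Suppose $|y-y_0|<\delta$. By (J), we can join $y_0$ to $y$ by a chain of at most $Ct$ points, all with $d\ge2\rho$, in steps of length at most $\rho$. For consecutive points $v,v'$, the set $D_v\cap D_{v'}$ contains a ball of radius $\rho/2$. Hence
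$$\int_{D_y}|\pi_v-\pi_{v'}|\le Ct^{k-1}h^k\int_{D_v\cup D_{v'}}g.$$
Summing along the chain gives (7.4).

Suppose instead that $|y-y_0|\ge\delta$. The left side of (7.4) is at most $Ct^{k-1}\int_{D_y\cup D_{y_0}}g$. Since $th\ge\delta/2$, (7.4) follows again.

Cover $\Omega_j$ by the balls $D_y$, where $y$ runs over a maximal $\rho$-separated subset of $\Omega_j$. Use $P_jf=P_j(f-\pi_{y_0})$, the kernel bound with $N=2k+2n+1$, and (7.4). This gives
$$|\partial^\alpha P_jf(x)|\le Ch^{-n}\sum_yt_y^{-2n-1}\int_{\Omega_j'\cap B(x,Ct_yh)}g.$$
For $a\ge1$ we have $\sum_{t_y\ge a}t_y^{-2n-1}\le Ca^{-n-1}$. Exchanging the sum and the integral now proves (7.3).

Integrate (7.3) over $x\in G$ and sum over $j$, using (7.1) with the two sides exchanged. The finitely many small $j$ contribute at most $C\|f\|_{L^1}$. We obtain
$$\|\partial^\alpha Pf\|_{L^1(G)}\le C\|f\|_{W^{k,1}}.$$
Since $Pf\in\mathcal S$, $Pf=f$ on $\Omega$, and $|\partial\Omega|=0$, density shows that $P$ is bounded on $W^{k,1}$.

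If $G$ satisfies (J), then by symmetry $P^T$ is bounded on $W^{k,1}$. Hence $P$ is bounded on its dual $W^{-k,\infty}$. This completes the proof of Theorem 2. ∎

## 8. Nonnegative orders: proof of Theorem 3

The implication (b)⇒(c) is trivial.

**(c)⇒(a).** Let $z\in\overline\Omega$ and $0<r\le1$. Take $\zeta_r$ as in Lemma 5.1, centred at $z$, and put $v=ER\zeta_r$. Then $v(z)=1$ by continuity, and
$$\|v\|_{L^2}\le C|\Omega\cap B(z,r)|^{1/2},\qquad\|v\|_{H^s}\le Cr^{n/2-s}.$$
With $\theta=n/(2s)$, the Gagliardo–Nirenberg inequality gives
$$1\le\|v\|_{L^\infty}\le C\|v\|_{L^2}^{1-\theta}\|v\|_{H^s}^\theta\le C\big(r^{-n}|\Omega\cap B(z,r)|\big)^{(1-\theta)/2}.$$
This is the measure density condition.

**(a)⇒(b).** Again $|\partial\Omega|=0$ by the Lebesgue density theorem.

*The operator.* To obtain an $L^1$ bound, we discard the points of $\Omega$ that would be used at too many scales. This plays the role of Shvartsman's quasi-cubes [Sh]. Put
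$$\beta_r(y)=\int_{\{x\in G:\ d(x)\le r\}}d(x)^{-n}\Big(1+\frac{|x-y|}{d(x)}\Big)^{-n-1}dx.$$
This function is nondecreasing in $r$, and $\int_{B(z,r)}\beta_r\le Cr^n$. To check the latter, integrate first in $y$ when $x\in B(z,2r)$. For the other $x$, bound the integrand by $r|x-y|^{-n-1}$.

By Chebyshev's inequality there is a constant $\kappa$ such that the sets
$$\Sigma(z,r)=\{y\in\Omega\cap B(z,r):\beta_r(y)\le\kappa\}\qquad(z\in\overline\Omega,\ 0<r\le1)$$
have measure at least $c_0r^n/2$. Let $(T_j)$ be the left regular family given by Lemma 3.1, and put $T_{-1}=0$. Then $T_j(x,y)=0$ unless $y\in\Omega$ and $\beta_{2^{-j}}(y)\le\kappa$. Define
$$K_j=(\chi_j-\chi_{j+1})T_j,\qquad P_+=\mathbf 1_\Omega+\sum_{j\ge0}K_j.$$

The kernel $K_j(x,y)$ vanishes unless $x\in G$ and $2^{-j-2}\le d(x)\le2^{-j}$. Thus $P_+f=f$ on $\Omega$, and $P_+f$ depends only on $Rf$. We set $E(Rf)=P_+f$. It remains to bound $P_+$ on the stated spaces.

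*Lebesgue spaces.* For each $x$, at most three of the functions $K_j(x,\cdot)$ are nonzero. So $\sum_j\int|K_j(x,y)|\,dy\le C$.

For fixed $y$, let $j_0$ be the least index with $\beta_{2^{-j_0}}(y)\le\kappa$. If there is none, all $K_j(\cdot,y)$ vanish. Otherwise
$$\sum_j\int|K_j(x,y)|\,dx\le C\beta_{2^{-j_0}}(y)\le C\kappa.$$
By Schur's test, $P_+$ is bounded on $L^p$ for $1\le p\le\infty$.

*Besov and Triebel–Lizorkin spaces.* The family $A_j=\chi_j(T_j-T_{j-1})$ is left regular and kills polynomials. Summation by parts gives
$$\sum_{j\le J}A_j=\sum_{j<J}K_j+\chi_JT_J.\tag{8.1}$$
Since $T_J1=1$ on $\overline\Omega$, we have $\chi_JT_J\phi\to\mathbf 1_{\overline\Omega}\,\phi$ pointwise and boundedly for $\phi\in\mathcal S$. Hence
$$\Phi_iP_+\Psi_k=\sum_j\Phi_iA_j\Psi_k.$$
By (2.3), $P_+$ satisfies (2.2) whenever $s>\sigma$.

We check the other hypothesis of the criterion. For $s>\sigma$, the space embeds in $B^\eta_{\bar p,\infty}$ for some $\eta>0$, where $\bar p=\max(1,p)$. So the outer sum in (2.1) converges in $L^{\bar p}$, and each inner sum converges pointwise and boundedly. By the Schur bounds and dominated convergence, $\Phi_iP_+$ can be applied termwise.

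The criterion now gives boundedness for $s>\sigma$. This includes $W^{k,p}=F^k_{p,2}$ for $k\ge1$ and $1<p<\infty$.

*The space $W^{k,\infty}$.* By (8.1), for every polynomial $\pi$,
$$P_+f=\sum_jA_j\pi+\sum_jK_j(f-\pi)\qquad\text{on }G.$$
This replaces (7.2). The argument following (7.2) applies unchanged to compactly supported $f$, because $K_j(x,y)=0$ unless $2^jd(x)\ge1/4$ and $y\in\Omega$. Dominated convergence then gives the bound for all $f\in W^{k,\infty}$. ∎
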